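\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathfrak N}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\Lf}{\Lambda_{\varphi}}
\newcommand{\Lp}{\Lambda_{\psi}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\begin{document}

\title[The antipode of a quantum groupoid]
{Quantum groupoids of separable type: \\
A short construction of the antipode \\ and the regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


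\begin{abstract}
We give a short proof of the theorem of Kahng and Van~Daele on the regular
representations and the antipode of a locally compact quantum groupoid of
separable type.  The usual order of the argument is reversed.  The unitary
antipode is constructed while the regular representations are only known to be
contractions, and it is then used to show that they are partial isometries.
The simplification applies to locally compact quantum groups as well.
\end{abstract}
\maketitle

{\sc Introduction.}

A {\em locally compact quantum groupoid of separable type\/}, in the sense of Kahng
and Van~Daele \cite{KVD1}, is a $C^*$-algebra $A$ with a comultiplication $\Delta$,
a base algebra $B$, and left and right invariant weights $\varphi$, $\psi$, such that
$E=\Delta(1)$ is a separability idempotent.  The locally compact quantum groups of
Kustermans and Vaes \cite{KV} are the case $B=\mathbb{C}$.  No antipode appears
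among the axioms.  The main result of \cite{KVD2} is that the two weights determine
partial isometries $W$ and $V$ with $W^*W=E=VV^*$, and an antipode
$S=R\circ\tau_{-i/2}$ for which both weights are strongly invariant.

The earlier proofs known to us settle the ranges of $V$ and $W$ before they construct
$R$ and $\tau$.  This is so for quantum groups, both in \cite{KV} and in the streamlined
account of Van~Daele \cite{VD}, and for measured quantum groupoids \cite{Le}, \cite{En}.
Unitarity is obtained by what \cite{VD} calls Kustermans' trick, and is afterwards
needed in the polar decomposition.  When $E\ne1\otimes1$, this route becomes long.
In \cite{KVD2} it involves four unbounded idempotent maps on $A\otimes A$,
a computation of $V^*$, an involution $K$ defined by simultaneous approximations, and
a study of unbounded operators restricted to the initial and final spaces of $W$.
The later paper \cite{Ka} works in the opposite direction, starting from a manageable
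multiplicative partial isometry.

Three observations allow us to omit all of these steps.  First, $K$ can be defined as
an adjoint.  It is then closed and involutive by definition, and its domain is dense
because a certain inner product is a sum of squares.  Second, the commutation relations
between $W$ and the polar decomposition of $K$ need nothing about the range of $W$:
They follow from a short lemma on arbitrary bounded operators.  So $R$ and $\tau$ are
available while $W$ is merely a contraction.  Third, $W$ is then fixed by an
anti-automorphism, which must interchange $WW^*$ and $W^*W$.  Left invariance describes
the former, and so we obtain the latter.  For a quantum group, the unitarity of $W$
now takes one line.

Several ingredients are borrowed.  The plan of extracting $R$ and $\tau$ from an
involution on a Hilbert space is that of \cite{KV}, \cite{VD}; the polar decomposition
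of the antipode itself is credited in \cite{KVD2} to Kirchberg.  The pairs in
Definition~\ref{pair} go back to \cite{KV}, \cite{VVD}, \cite{VD}, and we use them in
the form given in \cite{KVD2}.  The formulas for $W$ in Section~\ref{sec2}, and the
vectors that we place in the domain of $K$, are also taken from \cite{VD}, \cite{KVD2}.
That an antipode, once available, forces unitarity is known for Kac algebras \cite{ES}
and for isometric corepresentations of quantum groups \cite{BDS}.  Our contribution is
to make the antipode available first.  We assume only standard weight theory and the
foundational facts from \cite{KVD1} listed in \S\ref{sub1.2}.  Nothing proved in
\cite{KVD2} is used.

Section~\ref{sec1} fixes the setting and states the theorem.  In Section~\ref{sec2},
we obtain $V$ and $W$ as contractions.  Section~\ref{sec3} is about the involution $K$.
In Section~\ref{sec4}, we construct $R$ and $\tau$, and deduce that $V$ and $W$ are
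partial isometries.  The properties of $S$ are derived in Section~\ref{sec5}.

\bigskip

\section{The setting and the main theorem}\label{sec1}

Inner products are linear in the first variable.  We write
$\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$, $\omega_{\xi}=\omega_{\xi,\xi}$,
and $\bar{\theta}(x)=\overline{\theta(x^*)}$.  The flip is $\varsigma$ on algebras and
$\Sigma$ on Hilbert spaces.  A set is {\em total\/} if its linear span is dense.

\subsection{KMS weights}

Let $\chi$ be a (faithful) KMS weight on a $C^*$-algebra $D$, with modular group
$\sigma^{\chi}$ and the usual objects $\NN_{\chi}$, $\MM_{\chi}$, $\HH_{\chi}$,
$\Lambda_{\chi}$.  The GNS representation is faithful, and we suppress it from the
notation.  The following facts are standard; see \cite{Ku} and the first sections of
\cite{KV}, \cite{KVD1}.

\begin{itemize}
\item[(W1)] We have $\chi(x^*x)=\chi\bigl(\sigma^{\chi}_{i/2}(x)\sigma^{\chi}_{i/2}(x)^*\bigr)$
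for $x\in\DD(\sigma^{\chi}_{i/2})$.  The map $\Lambda_{\chi}(x)\mapsto\Lambda_{\chi}(x^*)$,
$x\in\NN_{\chi}\cap\NN_{\chi}^*$, has a closure $T_{\chi}=J_{\chi}\nabla_{\chi}^{1/2}$,
and $\nabla_{\chi}^{it}$ implements $\sigma^{\chi}_t$.

\item[(W2)] $\chi$ extends to a faithful, lower semi-continuous weight on $M(D)$, with
the same GNS space.  Its domains are written $\overline{\NN}_{\chi}$, $\overline{\MM}_{\chi}$.
Any $y\in\overline{\NN}_{\chi}$ is the strict limit of a bounded net $(y_{\alpha})$ in
$\NN_{\chi}\cap\DD(\sigma^{\chi}_{i/2})$ with $\Lambda_{\chi}(y_{\alpha})\to\Lambda_{\chi}(y)$.
(Multiply on the left by an approximate unit, then smooth with Gaussians.)

\item[(W3)] Let $\LL_{\chi}$ be the set of $s\in\NN_{\chi}$ for which $x\mapsto\chi(s^*x)$
extends from $\NN_{\chi}$ to a functional $\chi_s\in D^*$.  It is a left ideal of $M(D)$,
with $\chi_{ps}=\chi_s(p^*\,\cdot\,)$.  The space $\Lambda_{\chi}(\LL_{\chi})$ is dense,
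and the $\chi_s$ separate the points of $D$.  (For $a,b$ in the Tomita algebra,
$\chi_{ab}=\omega_{\Lambda_{\chi}(\sigma^{\chi}_{-i}(b^*)),\Lambda_{\chi}(a)}$.)

\item[(W4)] If $\tau$ is a norm-continuous one-parameter group of automorphisms of $D$,
then each $\tau_z$ is closed, and any dense $\tau$-invariant subspace of $\DD(\tau_z)$
is a core.
\end{itemize}

\subsection{Quantum groupoids of separable type}\label{sub1.2}

Let $(A,\Delta,E,B,\nu,\varphi,\psi)$ be as in Definition~4.8 of \cite{KVD1}.  Below is
everything we use about it.  Each item is an axiom or a result of \cite{KVD1}, and
\cite{KVD2} starts from the same facts.

\begin{itemize}
\item[(A1)] $\Delta:A\to M(A\otimes A)$ is a ${}^*$-homomorphism.  It extends to $M(A)$,
strictly continuously on bounded sets, with $\Delta(1)=E$.  It is coassociative, and
$$
(\Delta\otimes\id)(E)=(\id\otimes\Delta)(E)=E_{12}E_{23}=E_{23}E_{12}.
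$$
The elements $(\theta\otimes\id)(\Delta a)$, for $\theta\in A^*$, $a\in A$, form a total
subset of $A$, and so do the $(\id\otimes\theta)(\Delta a)$.  This is called {\em fullness\/}.

\item[(A2)] $B$ and $C$ are non-degenerate $C^*$-subalgebras of $M(A)$, with a
${}^*$-anti-isomorphism $R_{BC}:B\to C$ and KMS weights $\nu$ and
$\mu=\nu\circ R_{BC}^{-1}$.  We have $E\in M(B\otimes C)$ and
$(\nu\otimes\id)(E)=1=(\id\otimes\mu)(E)$.  The map
$\gamma_B=R_{BC}\circ\sigma^{\nu}_{i/2}$ has inverse $R_{BC}^{-1}\circ\sigma^{\mu}_{i/2}$, and
$$
E(b\otimes1)=E\bigl(1\otimes\gamma_B(b)\bigr),\qquad b\in\DD(\gamma_B).
$$

\item[(A3)] $\Delta b=E(1\otimes b)$ for $b\in B$, and $\Delta c=E(c\otimes1)$ for $c\in C$.

\item[(A4)] $\varphi$ and $\psi$ are KMS weights on $A$.  For $x\in\MM_{\varphi}$, there is
$\Phi(x)\in M(C)$ such that $(\theta\otimes\id)(\Delta x)\in\MM_{\varphi}$ and
$\varphi\bigl((\theta\otimes\id)(\Delta x)\bigr)=\theta\bigl(\Phi(x)\bigr)$ for all
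$\theta\in A^*$.  Likewise, $\Psi(x)=(\psi\otimes\id)(\Delta x)\in M(B)$ for
$x\in\MM_{\psi}$.  Moreover \cite[Proposition~4.9]{KVD1},
$$
\mu\circ\Phi=\varphi\ {\text{ on }}\MM_{\varphi},\qquad
\nu\circ\Psi=\psi\ {\text{ on }}\MM_{\psi}.
$$
\end{itemize}

For $B=\mathbb{C}$, (A4) is just the usual definition of invariance.  By (A3), for
$c\in C$ and $b\in B$ we have
\begin{equation}\label{module}
\Phi(xc)=\Phi(x)c\ \ {\text{if }}x,xc\in\MM_{\varphi},\qquad
\Psi(xb)=\Psi(x)b\ \ {\text{if }}x,xb\in\MM_{\psi}.
\end{equation}
The list is unchanged if we replace $(\Delta,E)$ by $(\varsigma\Delta,\varsigma E)$ and
interchange $(B,\nu,\psi)$ with $(C,\mu,\varphi)$.  We call the result the
{\em flipped data\/}.

Throughout, $A\subseteq A^{**}\subseteq\BB(\HH)$ is the universal representation, so
every $\theta\in A^*$ has the form $\omega_{\zeta,\zeta'}$.  Representations,
(anti-)automorphisms, and $\Delta$ are extended normally to $A^{**}$.  In this way, our
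formulas pass to every non-degenerate representation of $A$.

\subsection{Statement of the theorem}

The next notion involves neither $\varphi$ nor $\psi$.

\begin{defn}\label{pair}
Let $x,\tilde{x}\in M(A)$.  We call $(x,\tilde{x})$ an {\em antipodal pair\/}, if there
are families $(p_k)$, $(q_k)$ in $M(A)$ such that $\sum p_kp_k^*$ and $\sum q_kq_k^*$
converge strictly, and
$$
\sum_k\Delta(p_k)(1\otimes q_k^*)=E(x\otimes1),\qquad
\sum_k\Delta(q_k)(1\otimes p_k^*)=E(\tilde{x}\otimes1).
$$
\end{defn}

The two displayed sums converge strictly, by the Cauchy--Schwarz inequality.  So it is
enough to identify their $\sigma$-weak limits.

\begin{theorem}[Kahng--Van~Daele]\label{main}
Let $(A,\Delta,E,B,\nu,\varphi,\psi)$ be a locally compact quantum groupoid of
separable type.
\begin{enumerate}
\item There are partial isometries $W\in A^{**}\vt\BB(\HH_{\varphi})$ and
$V\in\BB(\HH_{\psi})\vt A^{**}$ such that, for all $\theta\in A^*$,
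\begin{align}
(\theta\otimes\id)(W^*)\Lf(a)&=\Lf\bigl((\theta\otimes\id)(\Delta a)\bigr),
\quad a\in\NN_{\varphi}, \label{defW} \\
(\id\otimes\theta)(V)\Lp(a)&=\Lp\bigl((\id\otimes\theta)(\Delta a)\bigr),
\quad a\in\NN_{\psi}. \label{defV}
\end{align}
These vectors are total in $\HH_{\varphi}$ and $\HH_{\psi}$, respectively.  Both operators
satisfy the pentagon equation.  We have $W^*W=E$, $VV^*=E$, and
$\Delta x=W^*(1\otimes x)W=V(x\otimes1)V^*$.  The projections $WW^*$ and $V^*V$ are
determined by
\begin{equation}\label{support}
(WW^*)_{23}W_{13}^*=W_{13}^*E_{12},\qquad (V^*V)_{12}V_{13}=V_{13}E_{23}.
\end{equation}

\item There are an involutive ${}^*$-anti-automorphism $R$ of $A$ and a norm-continuous
one-parameter group of automorphisms $\tau$ commuting with $R$, such that
$S=R\circ\tau_{-i/2}$ satisfies
$$
S\bigl((\id\otimes\omega)(W)\bigr)=(\id\otimes\omega)(W^*),\quad
S\bigl((\omega\otimes\id)(V)\bigr)=(\omega\otimes\id)(V^*)
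$$
for all normal $\omega$.  In particular,
\begin{align*}
S\bigl((\id\otimes\varphi)(\Delta(a^*)(1\otimes b))\bigr)
&=(\id\otimes\varphi)\bigl((1\otimes a^*)\Delta b\bigr),&&a,b\in\NN_{\varphi}, \\
S\bigl((\psi\otimes\id)((a^*\otimes1)\Delta b)\bigr)
&=(\psi\otimes\id)\bigl(\Delta(a^*)(b\otimes1)\bigr),&&a,b\in\NN_{\psi}.
\end{align*}
In each of the four formulas, the arguments of $S$ span a core.

\item There are an anti-unitary involution $I$ and a non-singular positive operator $L$
on $\HH_{\psi}$ with $R(x)=Ix^*I$ and $\tau_t(x)=L^{it}xL^{-it}$.  The operator $W$ commutes
with $L^{it}\otimes\nabla_{\varphi}^{it}$, the operator $V$ commutes with
$\nabla_{\psi}^{it}\otimes L^{-it}$, and
$$
(I\otimes J_{\varphi})W(I\otimes J_{\varphi})=W^*,\qquad
(J_{\psi}\otimes I)V(J_{\psi}\otimes I)=V^*.
$$

\item We have $\Delta R=\varsigma(R\otimes R)\Delta$ and
$$
\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\quad
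\Delta\sigma^{\varphi}_t=(\tau_t\otimes\sigma^{\varphi}_t)\Delta,\quad
\Delta\sigma^{\psi}_t=(\sigma^{\psi}_t\otimes\tau_{-t})\Delta.
$$

\item We have $R|_B=R_{BC}$, $\tau_{-t}|_B=\sigma^{\psi}_t|_B=\sigma^{\nu}_t$, and
$\tau_t|_C=\sigma^{\varphi}_t|_C=\sigma^{\mu}_t$.  Hence $R\circ\tau_{-i/2}$ gives
$\gamma_B$ on $B$, and $\gamma_C=R_{BC}^{-1}\circ\sigma^{\mu}_{-i/2}$ on $C$.

\item $S$ is the closure of $x\mapsto\tilde{x}^*$, where $(x,\tilde{x})$ runs over the
antipodal pairs in $A$.  The maps $S$, $R$, $\tau$ are independent of the choice of
$\varphi$ and $\psi$, and $\varphi\circ R$ is a possible choice for $\psi$.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{KVD2}, the result is spread over Theorems~3.11, 3.15, 5.12, 5.30 and the
propositions around them, with $WW^*$ and $V^*V$ denoted by $G_L$ and $G_R$.  There is
one further axiom, namely that $\nu$ is invariant under $\sigma^{\varphi}|_B$.  We do
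not need it.  It serves in \cite{KVD2} for an application of the theorem, the
quasi-invariance of $\nu$, which we do not revisit.
\end{rem}

\section{The contractions $V$ and $W$}\label{sec2}

\subsection{Construction}

The boundedness of $W$ comes from the inequality $E\le1\otimes1$, in the following form.

\begin{lem}\label{cp}
Let $[y_{kl}]$ be a positive $n\times n$ matrix over $M(C)$ with $\mu(y_{kk})<\infty$
for all $k$.  Then $[y_{kl}]\le[\mu(y_{kl})1]$.
\end{lem}

\begin{proof}
Taking a square root, we see that $[y_{kl}]$ is a sum of matrices $[c_k^*c_l]$ with
$c_k\in\overline{\NN}_{\mu}$.  So we have to show, for $\zeta_k\in\HH$ and
$\zeta=\sum c_k\zeta_k$, that
$$
\|\zeta\|^2\le\sum_{k,l}\mu(c_k^*c_l)\langle\zeta_l,\zeta_k\rangle.
$$
By (W2), we may assume that $c_k=\gamma_B(b_k)$.  Then (W1) and polarization give
$b_k\in\NN_{\nu}$ and $\nu(b_k^*b_l)=\mu(c_k^*c_l)$.  By (A2),
$$
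(\id\otimes\omega_{\zeta})(E)
=\sum_{k,l}(\id\otimes\omega_{\zeta_l,\zeta_k})\bigl((b_k^*\otimes1)E(b_l\otimes1)\bigr)
\le\sum_{k,l}\langle\zeta_l,\zeta_k\rangle\,b_k^*b_l.
$$
Now apply $\nu$.
\end{proof}

\begin{prop}\label{Wbasic}
There is a unique contraction $W\in A^{**}\vt\BB(\HH_{\varphi})$ satisfying \eqref{defW}.
Write $w(\xi,\eta)=(\id\otimes\omega_{\xi,\eta})(W)$.  Then, for $a,b\in\NN_{\varphi}$:
\begin{enumerate}
\item $(\id\otimes\omega_{\Lf(a),\Lf(b)})(WW^*)=\Phi(b^*a)$.
\item $w\bigl(\Lf(b),\Lf(a)\bigr)=(\id\otimes\varphi)\bigl(\Delta(a^*)(1\otimes b)\bigr)$,
and the $w(\xi,\eta)$ form a total subset of $A$.
\item $(1\otimes x)W=W\Delta(x)$ for $x\in M(A)$.  In particular, $W=WE$.
\item $(\Delta\otimes\id)(W)=W_{13}W_{23}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $a\in\NN_{\varphi}$, $\zeta\in\HH$, and put $a_e=(\omega_{\zeta,e}\otimes\id)(\Delta a)$
for $e\in\HH$.  For any orthonormal basis $(e_k)$, the sum $\sum a_{e_k}^*a_{e_k}$ converges
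$\sigma$-weakly to $(\omega_{\zeta}\otimes\id)\Delta(a^*a)$.  As $\varphi$ is a supremum
of positive functionals, we get
$\sum\varphi(a_{e_k}^*a_{e_k})=\langle\Phi(a^*a)\zeta,\zeta\rangle$.  So $e\mapsto\Lf(a_e)$
is a conjugate linear Hilbert--Schmidt map, and $v(\zeta,a)=\sum e_k\otimes\Lf(a_{e_k})$ does
not depend on the basis.  By polarization,
$$
\bigl\langle v(\zeta,a),v(\zeta',b)\bigr\rangle=\bigl\langle\Phi(b^*a)\zeta,\zeta'\bigr\rangle.
$$
In particular, the matrices $[\Phi(a_k^*a_l)]$ are positive.  By Lemma~\ref{cp} and
$\mu\circ\Phi=\varphi$, the rule $\zeta\otimes\Lf(a)\mapsto v(\zeta,a)$ defines a
contraction $W^*$.  It satisfies \eqref{defW} and (1), and \eqref{defW} determines it.

(2). By \eqref{defW}, we have $(\id\otimes\omega_{\Lf(a),\Lf(b)})(W^*)
=(\id\otimes\varphi)\bigl((1\otimes b^*)\Delta a\bigr)$, which is the adjoint of our formula.
For $b\in\LL_{\varphi}$, this element is $(\id\otimes\varphi_b)(\Delta a)\in A$.  By
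continuity all $w(\xi,\eta)$ lie in $A$, and so $W\in A^{**}\vt\BB(\HH_{\varphi})$.  If
$\theta\in A^*$ vanishes on all $w(\xi,\eta)^*$, then $(\theta\otimes\id)\Delta=0$ by
\eqref{defW}, so $\theta=0$ by fullness.

(3). For $s\in\LL_{\varphi}$, we have
$$
\bigl\langle zW^*(\zeta\otimes\Lf(a)),\zeta'\otimes\Lf(s)\bigr\rangle
=(\omega_{\zeta,\zeta'}\otimes\varphi_s)(z\,\Delta a).
$$
This holds for elementary tensors $z\in A\otimes A$ by \eqref{defW}, hence for all
$z\in A^{**}\vt A^{**}$ by normality.  Comparing the cases $(z,a)=(\Delta x,a)$ and
$(1,xa)$ gives $\Delta(x)W^*=W^*(1\otimes x)$.

(4). By \eqref{defW} and coassociativity, $\bigl((\theta_1\otimes\theta_2)\Delta\otimes\id\bigr)(W^*)
=(\theta_2\otimes\id)(W^*)\,(\theta_1\otimes\id)(W^*)$.
\end{proof}

Define $V$ by requiring that $\Sigma V^*\Sigma$ be the operator $W$ of the flipped data.
Then $V$ is a contraction satisfying \eqref{defV}.  Its slices $(\omega\otimes\id)(V)$ form
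a dense subspace of $A$, and $\omega=\omega_{\Lp(b),\Lp(a)}$ gives the slice
$(\psi\otimes\id)\bigl((a^*\otimes1)\Delta b\bigr)$.  Also,
\begin{gather}
\bigl\langle V(\Lp(a)\otimes\zeta),V(\Lp(b)\otimes\zeta')\bigr\rangle
=\bigl\langle\Psi(b^*a)\zeta,\zeta'\bigr\rangle, \label{Vgram} \\
V(x\otimes1)=\Delta(x)V,\qquad EV=V,\qquad(\id\otimes\Delta)(V)=V_{12}V_{13}. \label{Vbasic}
\end{gather}

\subsection{Antipodal pairs from the left invariance}

The next identity is the substitute for $WW^*=1$.

\begin{prop}\label{key}
Equations~\eqref{support} hold.  In particular,
\begin{equation}\label{keyeq}
(\Delta\otimes\id)(W)\,W_{23}^*=W_{13}W_{23}W_{23}^*=E_{12}W_{13}.
\end{equation}
\end{prop}

\begin{proof}
The second equation of \eqref{support} is the first one for the flipped data.  To prove
the first, apply $\theta\otimes\id\otimes\omega_{\Lf(a),\Lf(r)}$ to both of its sides.
With $q=(\theta\otimes\id)(\Delta a)$ and $x=(\id\otimes\omega_{\Lf(a),\Lf(r)})(W^*)$, we get
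$$
y_1=\Phi(r^*q)\quad{\text{ and }}\quad y_2=(\theta\otimes\id)\bigl((x\otimes1)E\bigr),
$$
both in $\overline{\MM}_{\mu}$.  Let $c=\gamma_B(b)\in\NN_{\mu}$.  By (A2), we have
$qc=\bigl(\theta(\,\cdot\,b)\otimes\id\bigr)(\Delta a)\in\NN_{\varphi}$.  So \eqref{module}
and (A4) give $\mu(y_1c)=\varphi(r^*qc)=\theta(xb)$.  On the other hand,
$y_2c=\bigl(\theta(x\,\cdot\,b)\otimes\id\bigr)(E)$, so that $\mu(y_2c)=\theta(xb)$ too.
By (W2), the $\Lambda_{\mu}(c)$ are dense and $\mu$ is faithful.  Hence $y_1=y_2$.
\end{proof}

The following lemma applies to $U=W$, by Propositions~\ref{Wbasic} and \ref{key}.  Later
it will also be applied to $\Sigma V\Sigma$.

\begin{lem}\label{pairs}
Let $U\in A^{**}\vt\BB({\mathcal G})$ satisfy $(\Delta\otimes\id)(U)U_{23}^*=E_{12}U_{13}$.
Suppose that all $u(\xi,\eta)=(\id\otimes\omega_{\xi,\eta})(U)$ and all
$(\id\otimes\omega_{\xi})(UU^*)$ lie in $M(A)$.  Then $\bigl(u(\xi,\eta),u(\eta,\xi)\bigr)$
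is an antipodal pair, with $p_k=u(e_k,\eta)$ and $q_k=u(e_k,\xi)$ for any orthonormal
basis $(e_k)$ of ${\mathcal G}$.
\end{lem}

\begin{proof}
We have $\sum p_kp_k^*=(\id\otimes\omega_{\eta})(UU^*)$ $\sigma$-weakly.  The limit is
a multiplier, so the convergence is strict, by Dini's theorem on the quasi-state space
of $A$.  Next,
$$
\sum_k\Delta(p_k)(1\otimes q_k^*)
=(\id\otimes\id\otimes\omega_{\xi,\eta})\bigl((\Delta\otimes\id)(U)U_{23}^*\bigr)
=E\bigl(u(\xi,\eta)\otimes1\bigr).
$$
For the remaining two conditions, interchange $\xi$ and $\eta$.
\end{proof}

\section{The involution $K$}\label{sec3}

Let $\HH_0\subseteq\HH_{\psi}$ be the closed span of the vectors in \eqref{defV}.  We work
inside $\HH_0$, without asking for now whether it is all of $\HH_{\psi}$.  Note that
$\langle(\id\otimes\theta)(V)\xi,\xi'\rangle=\theta\bigl((\omega_{\xi,\xi'}\otimes\id)(V)\bigr)$,
where the last slice lies in $A$.  This shows:
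\begin{itemize}
\item[(T)] The vectors $(\id\otimes\theta)(V)\xi$ are total in $\HH_0$ as soon as $\theta$ runs
over a set separating the points of $A$, and $\xi$ over a total subset of $\HH_{\psi}$.
\end{itemize}
In particular, by (W3), the following vectors are total in $\HH_0$:
$$
a\star b:=(\id\otimes\psi_b)(V)\Lp(a),\qquad a,b\in\LL_{\psi}.
$$
They are linear in $a$ and conjugate linear in $b$.  For a group, $a\star b$ is the function
$g\mapsto\int a(gh)\overline{b(h)}\,dh$.

\begin{defn}\label{defK}
For $\xi,\xi'\in\HH_0$, we write $\xi\in\DD(K)$ and $K\xi=\xi'$, if
$$
\langle\xi',a\star b\rangle=\langle b\star a,\xi\rangle,\qquad\forall a,b\in\LL_{\psi}.
$$
\end{defn}

By totality, $\xi'$ is unique.  The condition is closed, and is symmetric in $\xi$ and $\xi'$.
So $K$ is a closed conjugate linear operator, it maps $\DD(K)$ onto itself, and $K^2=1$ there.

\begin{prop}\label{Kpair}
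$\HH_0$ is invariant under $M(A)$, and $A$ acts faithfully on it.  For every antipodal pair
$(x,\tilde{x})$, we have $\tilde{x}K\subseteq Kx$.
\end{prop}

\begin{proof}
By Definition~\ref{pair} and \eqref{Vbasic},
$$
(x^*\otimes1)V=\sum_k(1\otimes q_k)\Delta(p_k^*)V=\sum_k(1\otimes q_k)V(p_k^*\otimes1).
$$
Apply $\id\otimes\psi_b$ and evaluate at $\Lp(a)$.  Doing the same for $\tilde{x}$, we get
the weakly convergent sums
$$
x^*(a\star b)=\sum_k(p_k^*a)\star(q_k^*b),\qquad
\tilde{x}^*(a\star b)=\sum_k(q_k^*a)\star(p_k^*b).
$$
So $x^*\HH_0\subseteq\HH_0$.  This covers $x=w(\xi,\eta)$ by Lemma~\ref{pairs}, so $\HH_0$ is
invariant under $A$, and hence under $M(A)$.  If $y\in A$ vanishes on $\HH_0$, then
$y\,(\id\otimes\theta)(\Delta a)=0$ for all $\theta$ and $a\in\NN_{\psi}$, so $y=0$ by fullness.
Finally, for $\xi\in\DD(K)$,
\begin{align*}
\langle\tilde{x}K\xi,a\star b\rangle
&=\sum_k\bigl\langle K\xi,(q_k^*a)\star(p_k^*b)\bigr\rangle \\
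&=\sum_k\bigl\langle(p_k^*b)\star(q_k^*a),\xi\bigr\rangle=\langle b\star a,x\xi\rangle.
\qedhere
\end{align*}
\end{proof}

On a group, a positive definite function has a non-negative integral against $a\star a$.
This classical fact is the model for the next proof.

\begin{prop}\label{Kdense}
$\DD(K)$ is dense in $\HH_0$.
\end{prop}

\begin{proof}
{\em Step 1: A total set.\/}  Let ${\mathfrak D}$ be the span of the products $d=r^*u$, for
$r\in\NN_{\varphi}$, $u\in\NN_{\psi}$.  Both $\Lp({\mathfrak D})$ and $\Lf({\mathfrak D}^*)$
are dense.  For such a product and $\eta\in\HH_{\varphi}$, Proposition~\ref{Wbasic}\,(3) shows
that $z=w\bigl(\eta,\Lf(d^*)\bigr)$ equals $(\id\otimes\omega_{\eta,\Lf(r)})(W\Delta u)$.  So
$$
z^*z\le\|\Lf(r)\|^2(\id\otimes\omega_{\eta})\Delta(u^*u),\qquad
\psi(z^*z)\le\|\Lf(r)\|^2\,\|\Psi(u^*u)\|\,\|\eta\|^2.
$$
Thus each $d\in{\mathfrak D}$ gives a bounded operator
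$$
Y_d:\HH_{\varphi}\to\HH_{\psi},\qquad Y_d\eta=\Lp\bigl(w(\eta,\Lf(d^*))\bigr).
$$
For $s\in\LL_{\varphi}$, Proposition~\ref{Wbasic}\,(2) gives
$Y_d\Lf(s)=(\id\otimes\overline{\varphi_s})(V)\Lp(d)$.  So the ranges of the $Y_d$ lie in
$\HH_0$, and by (T) they are jointly total there.  By polarization, already the vectors
$Y_d\Lf(d^*)$, $d\in{\mathfrak D}$, are total in $\HH_0$.

Fix $d$, and put $\beta=\Lf(d^*)$ and $\xi=Y_d\beta$.  We will show that
$\langle a\star a,\xi\rangle\ge0$ for all $a\in\LL_{\psi}$.  The form
$(a,b)\mapsto\langle a\star b,\xi\rangle$ is then hermitian, which says exactly that $K\xi=\xi$.

{\em Step 2: A sum of squares.\/}  Let $p_k=w(e_k,\beta)\in\NN_{\psi}$, for an orthonormal
basis $(e_k)$ of $\HH_{\varphi}$, and write $\psi_a=\omega_{\zeta',\zeta}$.  Since
$\sum\|p_k^*\zeta\|^2<\infty$, the sum
$$
\Omega=\sum_k\Lp(p_k)\otimes p_k^*\zeta=(Y_d\otimes1)\sum_ke_k\otimes p_k^*\zeta
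$$
converges.  We have $V\Omega=E(\xi\otimes\zeta)$.  Indeed, the inner products of these two
vectors with $\Lp(s)\otimes\zeta''$, where $s\in\LL_{\psi}$ and $\zeta''\in\HH$, are the values
of $\psi_s\otimes\omega_{\zeta,\zeta''}$ on the two sides of the identity
$\sum\Delta(p_k)(1\otimes p_k^*)=E\bigl(w(\beta,\beta)\otimes1\bigr)$ from Lemma~\ref{pairs}.
Using $EV=V$ and \eqref{Vgram}, we find
$$
\langle a\star a,\xi\rangle=\bigl\langle V(\Lp(a)\otimes\zeta'),V\Omega\bigr\rangle
=\sum_k\psi_a(p_ky_k),\qquad y_k:=\Psi(p_k^*a)\in\overline{\MM}_{\nu}.
$$
For $b\in\DD(\gamma_B)$, it follows from $W=WE$ and (A2) that
$p_kb=w(\gamma_B(b)e_k,\beta)\in\NN_{\psi}$.  So, by (A4) and \eqref{module},
$$
\psi_a(p_kb)=\psi(a^*p_kb)=\nu\bigl(\Psi(a^*p_k)b\bigr)=\nu(y_k^*b).
$$
Let $b$ tend to $y_k$ as in (W2).  We obtain $\psi_a(p_ky_k)=\nu(y_k^*y_k)$, and therefore
$\langle a\star a,\xi\rangle=\sum_k\nu(y_k^*y_k)\ge0$.
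\end{proof}

\section{The unitary antipode and the partial isometry property}\label{sec4}

\subsection{A lemma on two involutions}

By an {\em involution\/}, we mean a closed, densely-defined, conjugate linear operator $Z$
with $Z\DD(Z)=\DD(Z)$ and $Z^2=1$ on $\DD(Z)$.  Its polar decomposition $Z=J\nabla^{1/2}$
satisfies $J^2=1$ and $J\nabla J=\nabla^{-1}$.  The adjoint, defined by
$\langle Zu,v\rangle=\langle Z^*v,u\rangle$, is the involution $J\nabla^{-1/2}$.

\begin{lem}\label{twolegs}
Let $Z_n=J_n\nabla_n^{1/2}$ be an involution on ${\mathcal G}_n$, for $n=1,2$, and let $X$ be
any bounded operator on ${\mathcal G}_1\otimes{\mathcal G}_2$.  Suppose that, for all vector
functionals $\omega$,
$$
(\id\otimes\bar{\omega})(X)\,Z_1\subseteq Z_1\,(\id\otimes\omega)(X),\qquad
(\bar{\omega}\otimes\id)(X^*)\,Z_2\subseteq Z_2\,(\omega\otimes\id)(X^*).
$$
Then $X$ commutes with $\nabla_1^{it}\otimes\nabla_2^{it}$, and
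$(J_1\otimes J_2)X(J_1\otimes J_2)=X^*$.
\end{lem}

\begin{proof}
Put $J=J_1\otimes J_2$ and $\nabla=\nabla_1\otimes\nabla_2$.  Then $Z=J\nabla^{1/2}$ is an
involution, and $Z$ and $Z^*$ are the closures of the algebraic tensor products
$Z_1\otimes Z_2$ and $Z_1^*\otimes Z_2^*$.  For $\xi\in\DD(Z_1)$, $\eta\in\DD(Z_2)$,
$\xi'\in\DD(Z_1^*)$, $\eta'\in\DD(Z_2^*)$, the two hypotheses give in turn
\begin{align*}
\bigl\langle X(Z_1\xi\otimes Z_2\eta),\xi'\otimes\eta'\bigr\rangle
&=\bigl\langle X^*(Z_1^*\xi'\otimes Z_2\eta),\xi\otimes\eta'\bigr\rangle \\
&=\bigl\langle X(Z_1^*\xi'\otimes Z_2^*\eta'),\xi\otimes\eta\bigr\rangle.
\end{align*}
So $\langle XZu,v\rangle=\langle Z^*v,X^*u\rangle$ for all $u\in\DD(Z)$, $v\in\DD(Z^*)$.
That is, $XZ\subseteq ZX^*$.  Since $Z=Z^{-1}$, this implies $X^*Z\subseteq ZX$.  Taking
adjoints, it also implies $XZ^*\subseteq Z^*X^*$.  Hence
$$
X\nabla=XZ^*Z\subseteq Z^*X^*Z\subseteq Z^*ZX=\nabla X.
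$$
So $X$ and $X^*$ commute with all Borel functions of $\nabla$.  On $\DD(Z)$, we now have
$XJ\nabla^{1/2}=J\nabla^{1/2}X^*=JX^*\nabla^{1/2}$, and so $XJ=JX^*$.
\end{proof}

\subsection{The maps $R$ and $\tau$}\label{sub4.2}

Let $K=IL^{1/2}$ be the polar decomposition of $K$.  Lemma~\ref{twolegs} applies to $W$,
acting on $\HH_0\otimes\HH_{\varphi}$, with $Z_1=K$ and $Z_2=T_{\varphi}$.  The first hypothesis
holds by Lemma~\ref{pairs} and Proposition~\ref{Kpair}.  The second one holds by \eqref{defW},
because $(\theta\otimes\id)(\Delta a)^*=(\bar{\theta}\otimes\id)\Delta(a^*)$.  So $W$ commutes
with $L^{it}\otimes\nabla_{\varphi}^{it}$, and $(I\otimes J_{\varphi})W(I\otimes J_{\varphi})=W^*$.

Identify $A$ with its faithful image in $\BB(\HH_0)$, and put $R(x)=Ix^*I$ and
$\tau_t(x)=L^{it}xL^{-it}$.  Also write $j(y)=J_{\varphi}y^*J_{\varphi}$, for
$y\in\BB(\HH_{\varphi})$.

\begin{prop}\label{Rtau}
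$R$ is an involutive ${}^*$-anti-automorphism of $A$, and $\tau$ is a norm-continuous
one-parameter group of automorphisms of $A$ commuting with $R$.  In
$A^{**}\vt\BB(\HH_{\varphi})$, we have
\begin{equation}\label{fixW}
(R\otimes j)(W)=W,\qquad(\tau_t\otimes\Ad\nabla_{\varphi}^{it})(W)=W.
\end{equation}
Moreover, $(R\otimes R)\Delta=\varsigma\Delta R$ and $(\tau_t\otimes\tau_t)\Delta=\Delta\tau_t$.
\end{prop}

\begin{proof}
Slicing the two relations just obtained, we get
\begin{equation}\label{onslices}
R\bigl(w(\xi,\eta)\bigr)=w(J_{\varphi}\eta,J_{\varphi}\xi),\qquad
\tau_t\bigl(w(\xi,\eta)\bigr)=w(\nabla_{\varphi}^{it}\xi,\nabla_{\varphi}^{it}\eta).
\end{equation}
As the $w(\xi,\eta)$ are total in $A$, both maps preserve $A$, and $\tau$ is norm-continuous.
They commute because $IL^{it}=L^{it}I$.  Equations~\eqref{onslices} are identities in $A$,
and they are the slices of \eqref{fixW}.

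Write $\widetilde{W}=(\Delta\otimes\id)(W)=W_{13}W_{23}$.  By \eqref{fixW}, the anti-automorphism
$R\otimes R\otimes j$ sends $\widetilde{W}$ to $W_{23}W_{13}=(\varsigma\Delta\otimes\id)(W)$,
while $\tau_t\otimes\tau_t\otimes\Ad\nabla_{\varphi}^{it}$ fixes $\widetilde{W}$.  Slice the last
leg and use \eqref{onslices}.  This gives the last two formulas on the elements $w(\xi,\eta)$,
and so on $A$.
\end{proof}

\subsection{$W$ and $V$ are partial isometries}

For a quantum group, Proposition~\ref{Wbasic}\,(1) says that $WW^*=1$, and then
$W^*W=(R\otimes j)(WW^*)=1$.  In general, we apply the same symmetry to \eqref{keyeq}.

\begin{prop}\label{partial}
We have $W^*W=E$, and the vectors in \eqref{defW} are total in $\HH_{\varphi}$.  Likewise,
$VV^*=E$ and $\HH_0=\HH_{\psi}$.
\end{prop}

\begin{proof}
By Proposition~\ref{Rtau}, we have $(R\otimes R)(E)=E_{21}$.  So $R\otimes R\otimes j$ turns
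\eqref{keyeq} into
$$
(W^*W)_{23}W_{13}=W_{13}E_{21}.
$$
On the other hand, by Proposition~\ref{Wbasic}\,(3) and (A1),
$$
E_{23}W_{13}=W_{13}\bigl((\id\otimes\Delta)(E)\bigr)_{213}=W_{13}E_{13}E_{21}=W_{13}E_{21}.
$$
Thus $W^*W=E$ will follow, once we know that the ranges of the operators
$(\theta\otimes\id)(W)$ are jointly total in $\HH_{\varphi}$.

Suppose $\eta$ is orthogonal to these ranges, so that $W^*(\HH\otimes\eta)=0$.  Put
$g(\xi)=(\id\otimes\omega_{\xi})(WW^*)$.  By Proposition~\ref{Wbasic}\,(1) and (A4), this lies
in $M(C)^+$, and $\mu(g(\xi))=\|\xi\|^2$ for $\xi\in\Lf(\NN_{\varphi})$.  By lower semi-continuity,
$\mu(g(\xi))\le\|\xi\|^2$ for all $\xi$.  But $g(\xi)=g(\xi-\eta)$.  So $\|\xi\|\le\|\xi-\eta\|$
for a dense set of $\xi$, which forces $\eta=0$.

By \eqref{fixW}, we have
$(\theta\otimes\id)(W^*)=J_{\varphi}(\bar{\theta}R\otimes\id)(W)J_{\varphi}$.  So the ranges of
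these operators are jointly total as well.  The statements about $V$ follow by applying what
we have proved to the flipped data.
\end{proof}

We now have $\Delta x=W^*W\Delta(x)=W^*(1\otimes x)W$.  The pentagon equation is
$W_{23}W_{12}=W_{12}(\Delta\otimes\id)(W)=W_{12}W_{13}W_{23}$, by
Proposition~\ref{Wbasic}\,(3),\,(4).  Together with the flipped versions and
Proposition~\ref{key}, this proves Theorem~\ref{main}\,(1).

\section{The antipode and its properties}\label{sec5}

Define $S:=R\circ\tau_{-i/2}$.  Below, ${\mathcal E}\subseteq\HH_{\psi}$ denotes the dense
space of vectors whose spectral support for $L$ is a compact subset of $(0,\infty)$.

\subsection{Strong left/right invariance}

One criterion serves for both weights.

\begin{prop}\label{Spair}
If $(x,\tilde{x})$ is an antipodal pair in $A$, then $x\in\DD(S)$ and $S(x)=\tilde{x}^*$.
\end{prop}

\begin{proof}
Put $y=I\tilde{x}I=R(\tilde{x}^*)$.  Proposition~\ref{Kpair} says that
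$yL^{1/2}\subseteq L^{1/2}x$.  Let $x_n=\frac{n}{\sqrt{\pi}}\int e^{-n^2t^2}\tau_t(x)\,dt$, and
define $y_n$ in the same way.  For $\xi,\eta\in{\mathcal E}$,
$$
\langle y_n\xi,\eta\rangle=\langle x_nL^{-1/2}\xi,L^{1/2}\eta\rangle
=\bigl\langle\tau_{-i/2}(x_n)\xi,\eta\bigr\rangle.
$$
The first equality is obtained by integration, and the second by analytic continuation of
$\langle x_nL^{-it}\xi,L^{-it}\eta\rangle=\langle\tau_t(x_n)\xi,\eta\rangle$.  As $x_n\to x$,
$y_n\to y$, and $\tau_{-i/2}$ is closed, we conclude that $\tau_{-i/2}(x)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2),\,(3),\,(4)]
By \eqref{Vbasic}, (A1), and $VV^*=E$, we have
$$
(\id\otimes\Delta)(V)\,V_{13}^*=V_{12}E_{13}=(\Delta\otimes\id)(E)\,V_{12}=E_{23}V_{12}.
$$
So Lemma~\ref{pairs} applies to $U=\Sigma V\Sigma$.  That is, $x=(\omega\otimes\id)(V)$ and
$\tilde{x}=(\bar{\omega}\otimes\id)(V)$ form an antipodal pair, for any vector functional
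$\omega$.  Taking adjoints in Proposition~\ref{Kpair}, we get $x^*K^*\subseteq K^*\tilde{x}^*$.
This is the second hypothesis of Lemma~\ref{twolegs}, for $X=V$, $Z_1=T_{\psi}$, and
$Z_2=K^*=IL^{-1/2}$.  The first one follows from \eqref{defV}.  The lemma gives the relations
for $V$ in (3), while those for $W$ were found in \S\ref{sub4.2}.

By Lemma~\ref{pairs} and Proposition~\ref{Spair}, the formulas in (2) hold for vector functionals,
and hence for all normal $\omega$, since $S$ is closed.  In each of the four formulas, the
arguments of $S$ span a dense subspace of $A$.  It is $\tau$-invariant by (3), so it is a core
by (W4).

Two of the formulas in (4) are in Proposition~\ref{Rtau}.  For the other two, conjugate
$\Delta x=W^*(1\otimes x)W$ by $L^{it}\otimes\nabla_{\varphi}^{it}$, and
$\Delta x=V(x\otimes1)V^*$ by $\nabla_{\psi}^{it}\otimes L^{-it}$.
\end{proof}

\subsection{The base algebras and the choice of weights}

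\begin{proof}[Proof of Theorem~\ref{main}\,(5)]
Let $b\in B$ be entire for $\sigma^{\nu}$.  By (A2) and (A3), the pair
$\bigl(b,\gamma_B(b)^*\bigr)$ is antipodal, with the one-element families $p=1$ and
$q=\gamma_B(b)^*$.  So
\begin{equation}\label{Kb}
\gamma_B(b)^*K\subseteq Kb.
\end{equation}
Replace $b$ by $\sigma^{\nu}_i(b)^*$, whose image under $\gamma_B$ is $\gamma_B(b)^*$, and take
adjoints.  This gives $\sigma^{\nu}_i(b)K^*\subseteq K^*\gamma_B(b)^*$.  Combined with \eqref{Kb},
it yields $\sigma^{\nu}_i(b)L\subseteq Lb$.  Therefore, for $\xi,\eta\in{\mathcal E}$, the entire
function
$$
F(z)=\bigl\langle\sigma^{\nu}_{-z}(b)L^{iz}\xi,L^{i\bar{z}}\eta\bigr\rangle
$$
satisfies $F(z-i)=F(z)$.  It is bounded on horizontal strips, so it is constant.  From
$F(t)=F(0)$, we get $\tau_t(b)=\sigma^{\nu}_{-t}(b)$.  Next, \eqref{Kb} says that
$R(\gamma_B(b))L^{1/2}\subseteq L^{1/2}b$.  Comparing with $F(-i/2)=F(0)$, we get
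$R(\gamma_B(b))=\sigma^{\nu}_{i/2}(b)$.  Hence $R|_B=R_{BC}$, and then
$\tau_t|_C=R_{BC}\sigma^{\nu}_{-t}R_{BC}^{-1}=\sigma^{\mu}_t$.

For $c\in C$, part (4) and (A3) give
$\Delta\bigl(\sigma^{\varphi}_t(c)\bigr)=E\bigl(\tau_t(c)\otimes1\bigr)=\Delta\bigl(\tau_t(c)\bigr)$.
But $\Delta$ is injective on $M(A)$: If $\Delta x=0$, then $(1\otimes x)W=0$, and so $x=0$ by the
totality shown in the proof of Proposition~\ref{partial}.  Thus $\sigma^{\varphi}_t|_C=\tau_t|_C$.
In the same way, $\Delta\bigl(\sigma^{\psi}_t(b)\bigr)=\Delta\bigl(\tau_{-t}(b)\bigr)$ gives
$\sigma^{\psi}_t|_B=\tau_{-t}|_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(6)]
Consider the set of all $(x,\tilde{x}^*)$ coming from antipodal pairs in $A$.  It is a linear
space, as we see by joining families and rescaling the $p_k$.  It lies in the graph of $S$ by
Proposition~\ref{Spair}, and its first coordinates include the core spanned by the $w(\xi,\eta)$.
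So its closure is the graph of $S$.

Definition~\ref{defK} does not involve $\varphi$, so $R$ and $\tau$ do not change when we change
$\varphi$.  By \eqref{onslices}, they do not change when we change $\psi$.

Finally, $\varphi\circ R$ is a KMS weight, with modular group $R\sigma^{\varphi}_{-t}R$.  By (4),
$$
R\bigl((\id\otimes\theta)(\Delta x)\bigr)=(\theta R\otimes\id)\bigl(\Delta(R(x))\bigr).
$$
So for $x\in\MM_{\varphi\circ R}$, we have
$(\varphi R\otimes\id)(\Delta x)=R\bigl(\Phi(R(x))\bigr)$.  By (5), this element lies in $M(B)$,
and $\nu$ takes the value $\varphi(R(x))$ on it.  Thus $\varphi\circ R$ is right invariant.
\end{proof}

\begin{rem}
The further properties of the antipode listed in \cite{KVD2}, such as $S(xy)=S(y)S(x)$,
$S(S(x)^*)^*=x$, and $S^2=\tau_{-i}$, hold for any map $R\circ\tau_{-i/2}$ with $R$ and $\tau$
as in Theorem~\ref{main}\,(2).  Also, comparing (3) with \eqref{onslices} shows that the flipped
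data have unitary antipode $R$ and scaling group $(\tau_{-t})$.  So $R$ and $\tau$ are spatially
implemented on $\HH_{\varphi}$ as well as on $\HH_{\psi}$, and they extend to the von Neumann
algebra generated by $A$ on either space.
\end{rem}

\bigskip

\end{document}
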